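\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{xmp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\wdt}{\mathrm{wd}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\rk}{\mathrm{rank}\,}
\newcommand{\uH}{\underline{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bi}{\mathbf{i}}

\begin{document}

\title{RSK Bases for Partition and Brauer Algebras\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
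\maketitle

\begin{abstract}
Halverson and Lewandowski gave an insertion algorithm that sends partition diagrams to pairs of vacillating tableaux. It proves the dimension formula for $\End_{S_n}(V^{\otimes k})$ when $n=\dim V\ge 2k$. We remove the condition on $n$ and strengthen the formula to a basis theorem: for every $n$, and over every commutative ring, the diagrams whose tableaux stay in the Bratteli diagram of this centralizer algebra are a basis of it. This follows from the construction of one integral cellular basis of the partition algebra that splits into bases of the kernel and the image for all $n$ at once. The basis is triangular with respect to both the diagrams and the Gelfand--Tsetlin matrix units, and insertion matches the two leading terms. We construct such a basis also for the Brauer algebra and $O_n(\CC)$, and we give a triangular form of the identity $n^k=\sum_\lambda f^\lambda m_{k,n}^\lambda$.
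\end{abstract}

\section{Introduction}

Let $V=\CC^n$, and let $f^\lambda$ count the standard tableaux of shape $\lambda$. The Robinson--Schensted--Knuth (RSK) correspondence proves
\begin{equation}
\dim \End_{GL_n(\CC)}(V^{\otimes k})=\sum_{\lambda\vdash k,\ \ell(\lambda)\le n}(f^\lambda)^2
\end{equation}
for every $n$, and it does so in a strong sense. The permutations whose shape has at most $n$ rows are a basis of the centralizer algebra. A single basis of $\ZZ S_k$, that of Kazhdan and Lusztig, accounts for this for all $n$ simultaneously (see \cite{RSS}).

When $GL_n(\CC)$ is replaced by its subgroup $S_n$, the centralizer becomes a quotient of the partition algebra $\CC A_k(n)$. Schur--Weyl duality then gives
\begin{equation}\label{eq:ids}
{\rm(a)}\quad n^k=\sum_{\lambda\vdash n}f^\lambda m_{k,n}^\lambda,
\qquad\qquad
{\rm(b)}\quad \sum_{\ell\le n}S(2k,\ell)=\sum_{\lambda\vdash n}(m_{k,n}^\lambda)^2 .
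\end{equation}
Here $S(2k,\ell)$ is a Stirling number, and $m_{k,n}^\lambda$ counts the paths from $(n)$ to $\lambda$ in the Bratteli diagram, which remove a box and then add a box, $k$ times.

Halverson and Lewandowski \cite{HL} proved both identities bijectively for $n\ge 2k$. Their proof of (\ref{eq:ids}.a) is valid for all $n$ \cite{BHPYZ}, and there are other proofs in \cite{COSSZ,Kr,WY}. Their insertion for (\ref{eq:ids}.b), found independently in \cite{CDDSY}, is symmetric and restricts to RSK on $S_k$ and to Sundaram's insertion \cite{Sun} on Brauer diagrams. Martin and Rollet \cite{MR} and Krattenthaler \cite{Kr} prove (\ref{eq:ids}.b) for all $n$ with different bijections, defined on the diagrams with at most $n$ blocks. No bijection of that kind can restrict to RSK: some permutation diagram has RSK shape $(k)$, and it has only $k$ blocks, while its tableaux fit in the Bratteli diagram only when $n\ge 2k$.

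We keep the insertion of \cite{HL} and replace the number of blocks by another statistic. Suppose that the insertion of a diagram $d$ passes through the partitions $d^0,d^{1/2},\dots,d^{2k}$, written without their long first rows. The \emph{height} of $d$ is
\begin{equation}\label{eq:height}
\hgt(d)=\max_c\,\bigl(|d^c|+d^c_1+\epsilon_c\bigr),
\end{equation}
where $d^c_1$ is the largest part of $d^c$, and $\epsilon_c$ is $0$ for $c\in\ZZ$ and $1$ otherwise. Thus $\hgt(d)\le n$ exactly when both tableaux of $d$ are paths in the Bratteli diagram for $S_n$. Our results are the following.
\begin{enumerate}
\item For all $n$ and $k$, and over every commutative ring, the diagrams of height at most $n$ are a basis of the centralizer algebra (Corollary \ref{cor:basis}). So the insertion of \cite{HL} matches a diagram basis with pairs of paths for every $n$. The case $n\ge 2k$ is their theorem.
\item There is an integral cellular basis $\{C_d\}$ of the partition algebra, independent of $n$ and unitriangular with respect to the diagrams, whose cell labels are the insertion tableaux. For every $n$, the $C_d$ with $\hgt(d)>n$ are a basis of the kernel on $V^{\otimes k}$ (Theorem \ref{thm:main}).
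\item For every $n\ge\hgt(d)$, the leading Gelfand--Tsetlin matrix unit of $C_d$ is the one labeled by the insertion tableaux of $d$. This property determines the bijection (Proposition \ref{prop:unique}).
\item The Brauer algebra has such a basis for the groups $O_n(\CC)$ (Theorem \ref{thm:brauer}), and (\ref{eq:ids}.a) has a triangular form as well (Theorem \ref{thm:words}).
\end{enumerate}

Cellular bases of the partition algebra were constructed by Xi \cite{Xi}, Wilcox \cite{Wi}, and Enyang and Goodman \cite{EG}. The orbit basis describes the kernel on tensor space \cite{BH}, and Donkin \cite{Do} proved that the image is cellular. Bowman, De Visscher and Enyang \cite{BDE} give bases of the simple modules indexed by paths, for each fixed $n$. Closest to item 2 is the work of Bowman, Enyang and Goodman \cite{BEG} on the classical groups, where a Murphy basis is modified, in a way that depends on $n$, so that it splits into bases of the kernel and the image. What is new here is that one basis serves for every $n$, and that insertion gives its leading terms.

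Two ideas in the proof come from elsewhere. The straightening of nested arcs in Lemma \ref{lem:lift} is modeled on the treatment of symplectic invariants by Rubey and Westbury \cite{RW}. Lemma \ref{lem:KL} is a two-sided form of Geck's induction of cells \cite{Ge1}.

\section{Partition Diagrams, Cuts and Vacillating Tableaux}

Let $k\in\frac12\ZZ_{>0}$. As in \cite{HL}, we identify $A_k$ with the set partitions of $\{1,\dots,2k\}$ by numbering the top row from left to right and then the bottom row from right to left. If $k\notin\ZZ$, the two joined vertices of the last column count as one. Consecutive elements $a<b$ of a block form an \emph{arc} $(a,b)$, and $\flip$ is induced by $a\mapsto 2k+1-a$. The product in $\ZZ[\zeta]A_k(\zeta)$ is concatenation, with a factor $\zeta$ for each component lost in the middle row.

A \emph{cut} is a number $c\in\{0,\frac12,1,\dots,2k\}$. Let $L_c$ be the set of vertices $a\le c$, and $R_c$ the set of vertices $b\ge c+1$. If $c\notin\ZZ$, the remaining vertex $c+\frac12$ is the \emph{pivot}. An arc is \emph{open} at $c$ if it joins $L_c$ to $R_c$. The number $r_c(d)$ of open arcs equals the number of blocks that meet $L_c$ and $R_c$ and avoid the pivot. The numbers $r_c(d)$ determine the sets of left and right endpoints of arcs, and conversely. The \emph{width} of $d$ is
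\[
\wdt(d)=\sum_c r_c(d).
\]
Two arcs $(a,b)$ and $(a',b')$ are \emph{nested} if $a<a'<b'<b$. Write $e\prec d$ if $e$ has smaller width than $d$, or the same width and fewer nested pairs.

The insertion algorithm labels the arc $(a,b)$ by $2k+1-b$, row inserts this label at step $a$, and deletes it at step $b-\frac12$. The deleted label is always the largest one, and deleting the largest entry commutes with insertion. So the tableau at step $c$ is the RSK insertion tableau of the labels of the arcs open at $c$, read in the order of their left endpoints. Its shape is $d^c$. In particular $|d^c|=r_c(d)$, and $d^c_1$ is the largest number of mutually nested arcs open at $c$.

A \emph{closed vacillating tableau} is a sequence of partitions, indexed by the cuts, that begins and ends with $\emptyset$, loses at most one box on each step to a half-integer, and gains at most one box on each step to an integer.

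\begin{thm}[{\cite[Theorem 4.4, Remark 5.1(d), Corollary 5.6]{HL}}]\label{thm:HL}
The map $d\mapsto(d^c)_c$ is a bijection from $A_k$ to the closed vacillating tableaux, and $\flip$ reverses the sequence.
\end{thm}

We identify $d$ with its sequence. We also write $d=(P,Q)$, where $P=(d^0,\dots,d^k)$ and $Q=(d^{2k},\dots,d^k)$; the two halves are listed in the opposite order in \cite{HL}. The \emph{shape} of $d$, $P$ and $Q$ is $d^k$. The height of $P$ is the maximum in \eqref{eq:height} over $c\le k$, so $\hgt(P,Q)=\max(\hgt(P),\hgt(Q))$.

For partitions of arbitrary sizes, write $\nu\unrhd\mu$ if
\[
\sum_{i\ge j}\nu_i\le\sum_{i\ge j}\mu_i\qquad\text{for all } j\ge1.
\]
This is the dominance order after long first rows are added, and $\nu\subseteq\mu$ implies $\nu\unrhd\mu$. Sequences of partitions are compared term by term. A set is an \emph{upper set} if it contains everything that dominates one of its members.

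\subsection{Schur--Weyl Duality for All $n$}

Let $\Phi_n(d)$ be the function on words in $\{1,\dots,n\}^{2k}$ that is $1$ if the word is constant on the blocks of $d$, and $0$ otherwise. For a commutative ring $\Bbbk$, let $Z_k(n;\Bbbk)$ be the module of $S_n$-invariant $\Bbbk$-valued functions on these words. Reading the letters in $L_k$ and $R_k$ as row and column indices, with the pivot letter set to $n$, identifies $Z_k(n;\Bbbk)$ with
\[
\End_{S_n}\bigl((\Bbbk^n)^{\otimes k}\bigr)\ \ (k\in\ZZ),\qquad
\End_{S_{n-1}}\bigl((\Bbbk^n)^{\otimes (k-1/2)}\bigr)\ \ (k\notin\ZZ).
\]
Then $\Phi_n$ is an algebra homomorphism for $\zeta=n$ (see \cite{HR}). It is surjective over $\ZZ$ by M\"obius inversion, and it is injective for $n\ge 2k$. Let $K_n\subseteq\ZZ A_k$ be its kernel, and put $K_0=\ZZ A_k$. Restriction of functions shows that $K_{n+1}\subseteq K_n$.

At an integer cut $c$, let $S_n$ act on the letters in $L_c$. At a half-integer cut, let the stabilizer of the pivot letter act on them. Denote by $W_{c,\nu}$ the space of complex functions of isotypic type
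\[
\bar\nu=(n-\epsilon_c-|\nu|,\nu_1,\nu_2,\dots)
\]
for this action. We have $V^{\otimes j}\cong\Ind\,\Res\,V^{\otimes(j-1)}$, and the branching rule is multiplicity free. Hence $Z_k(n;\CC)$ has a basis
\[
E_d\in\bigcap_c W_{c,d^c},\qquad \hgt(d)\le n,
\]
which is unique up to scalars. Suitably scaled, the $E_d=E_{P,Q}$ are the Gelfand--Tsetlin matrix units of $Z_k(n;\CC)$.

For $U\subseteq A_k$, define a lattice that does not depend on $n$:
\[
J(U)=\bigl\{f\in\ZZ A_k\ \big|\ \text{for all $n$, $\Phi_n(f)$ is a combination of the $E_d$ with $d\in U$}\bigr\}.
\]
Clearly $J(U)\cap J(U')=J(U\cap U')$ and $J(U)+J(U')\subseteq J(U\cup U')$. Let $A_k^{>n}$ be the set of diagrams of height greater than $n$. Theorem \ref{thm:HL} gives
\begin{equation}\label{eq:ranks}
\rk K_n=|A_k^{>n}|,\qquad \rk J(U)\le|U|,\qquad \rk(J(U)+K_n)\le|U\cup A_k^{>n}|.
\end{equation}
For the second statement take $n\ge2k$, and for the third apply $\Phi_n$.

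\subsection{Kazhdan--Lusztig Elements}

Let $H_w$ be the standard basis of the Hecke algebra of $S_N$ over $\ZZ[v,v^{-1}]$. The Kazhdan--Lusztig element $\uH_w$ is the bar-invariant element of $H_w+\sum_{w'<w}v\ZZ[v]H_{w'}$, where $<$ is the Bruhat order. Let $\kappa_w\in\ZZ S_N$ be its value at $v=1$, and let $w_0$ denote the longest element of the symmetric group in question. We use three standard facts.
\begin{itemize}
\item[(K1)] \cite{KL} The maps $w\mapsto w^{-1}$ and $w\mapsto w_0ww_0$ permute the $\kappa_w$ as they permute the indices. If $G$ is a standard parabolic subgroup and $w$ is longest in $Gw$, then $\kappa_w$ is left invariant under $G$. In particular, the longest element of $G$ gives $\sum_{g\in G}g$.
\item[(K2)] \cite{KL,GL,Ge2} For $u\in S_r$, let $(T,T')$ be the RSK pair of $uw_0$ and let $\sh(u)$ be its shape. For $\mu\vdash r$, the $\uH_u$ with $\sh(u)\unrhd\mu$ span a two-sided ideal. Modulo the span of those with $\sh(u)\rhd\mu$, this ideal is a tensor product $\Gamma_\mu\otimes\Gamma'_\mu$ of a left and a right module, with $\uH_u\mapsto g_T\otimes g'_{T'}$. At $v=1$, the module $\Gamma_\mu$ is a lattice in the irreducible module $S^\mu$.
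\item[(K3)] \cite[Lemma 24.2.1]{Lu} Suppose a bar involution is unitriangular on a finite ordered basis of a $\ZZ[v,v^{-1}]$-module. Then each basis vector can be made bar invariant by adding lower basis vectors with coefficients in $v\ZZ[v]$. A bar-invariant vector with all coordinates in $v\ZZ[v]$ is zero.
\end{itemize}
We write $I_\mu\subseteq\ZZ S_r$ for the ideal in (K2) at $v=1$.

\section{A Straightening Law at One Cut}

Fix left endpoints $a_1<\dots<a_N$ and right endpoints $b_1<\dots<b_N$. A diagram with these endpoints has arcs $(a_{w(j)},b_j)$ for some $w\in S_N$, and $\ell(w)$ is its number of nested pairs. For a cut $c$, let $p$ count the $a_i$ in $L_c$, let $q$ count the $b_j$ outside $R_c$, and put
\[
r=p-q,\qquad \Omega_c=\{w\in S_N\mid w(j)\le p\text{ for all }j\le q\}.
\]
A permutation gives a diagram exactly when it lies in every $\Omega_c$, and each $\Omega_c$ is closed downward in the Bruhat order. So if $d$ corresponds to $w$, we may read $\kappa_w$ as a combination of diagrams, which we call $\kappa_d$. Then
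\begin{equation}\label{eq:kappa}
\kappa_d=d+(\text{diagrams with the same endpoints and fewer nested pairs}).
\end{equation}
Since $\flip$ acts by $w\mapsto w_0w^{-1}w_0$, we have $\flip(\kappa_d)=\kappa_{\flip(d)}$.

Each $w\in\Omega_c$ factors uniquely as $w=xuy$, where $x$ permutes $[1,p]$, $u$ permutes $(q,p]$, $y$ permutes $(q,N]$, and $x$ and $y^{-1}$ are increasing on $(q,p]$. The lengths add. The factor $x$ records the \emph{left half} $h$ of the diagram, which consists of the arcs that avoid $R_c$ and the left endpoints of the open arcs. Likewise $y$ records the right half $h'$, and $u\in S_r$ records how the open arcs are matched. We write
\[
d=[h,u,h']
\]
and extend linearly in $u$. Every $u\in S_r$ gives a diagram. The labels of the open arcs standardize to $w_0u^{-1}$, so $d^c=\sh(u)$.

Now take $c=k$, and let $(T,T')$ be the RSK pair of $uw_0$. The tableau at step $k$ standardizes to $T'$, so $Q$ is determined by $(h',T')$. By symmetry, $P$ is determined from $(h,T)$ by the same rule. By Theorem \ref{thm:HL}, the map $(h,T)\mapsto P$ is a bijection.

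Fix $\lambda\vdash r$. Let $\cJ$ be spanned by the diagrams with $r_k<r$ and the elements $[h,\kappa_u,h']$ with $u\in S_r$ and $\sh(u)\unrhd\lambda$. Define $\cJ'$ in the same way with $\rhd$. Let $\Delta$ be the free $\ZZ$-module with basis $\beta_P=h\otimes g_T$, where $P$ has shape $\lambda$. Define
\[
\theta:\cJ\to\Delta\otimes\Delta,\qquad \ker\theta=\cJ',\qquad
\theta[h,\kappa_u,h']=\beta_P\otimes\beta_Q\quad\text{if }[h,u,h']=(P,Q)\text{ has shape }\lambda .
\]
Multiplying $[h,u,h']$ on the left by a diagram either lowers $r_k$, or else changes $h$, multiplies $u$ on the left by a permutation, and contributes a power of $\zeta$, all independently of $u$ and $h'$. So $\cJ$ and $\cJ'$ span ideals, left multiplication acts on the first factor of $\Delta\otimes\Delta$, and $\flip$ exchanges the factors. This is the usual cell filtration \cite{Xi,Wi}. We give $\beta_P$ the degree $\frac12\wdt(P,P)$, so that $\theta$ takes width to degree.

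\begin{lem}\label{lem:KL}
\begin{itemize}
\item[\rm(a)] For every cut $c$, we have $\kappa_d\in\sum_{h,h'}[h,I_{d^c},h']$, where the halves at $c$ have the same endpoints as $d$.
\item[\rm(b)] There is a basis $\{\gamma_P\}$ of $\Delta$ such that $\theta(\kappa_{P,Q})=\gamma_P\otimes\gamma_Q$ for all $P,Q$ of shape $\lambda$. It is unitriangular with respect to $\{\beta_P\}$, and $\gamma_P$ involves only halves with the endpoints of $P$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\cM$ be the span of the $H_w$ with $w\in\Omega_c$. It is the tensor product of the parabolic subalgebras on $[1,p]$ and $(q,N]$ over the one on $(q,p]$. Thus it is bar stable and has the basis $G_w=H_x\uH_uH_y$. The bar involution is unitriangular on this basis, ordered by $\ell(x)+\ell(y)$. Both $G_w$ and $\uH_w$ lie in $H_w+\sum_{w'<w}v\ZZ[v]H_{w'}$, so
\begin{equation}\label{eq:G}
\uH_w\in G_w+\sum_{w'}v\ZZ[v]\,G_{w'}.
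\end{equation}

Let $w=xuy$ correspond to $d$, and put $\mu=\sh(u)$. Let $\cM_\mu$ and $\cM'_\mu$ be spanned by the $G_{w'}$ whose middle factor has shape $\unrhd\mu$ and $\rhd\mu$, respectively. Both are bar stable by (K2). The image of $\uH_w$ in $\cM/\cM_\mu$ is bar invariant, and its coordinates lie in $v\ZZ[v]$ by \eqref{eq:G}. By (K3) it is zero. Now set $v=1$. Whether a permutation $x'u'y'$ is a diagram does not depend on $u'$, and $\kappa_w$ involves only diagrams. This proves (a).

By (K2), $\cM_\mu/\cM'_\mu$ is the tensor product of the module induced from $\Gamma_\mu$, with basis $H_x\otimes g_T$, and the module induced from $\Gamma'_\mu$, with basis $g'_{T'}\otimes H_y$. The bar involution acts on each factor, unitriangularly. Use (K3) to make $H_x\otimes g_T$ and $g'_{T'}\otimes H_y$ bar invariant. The tensor product of the resulting vectors is bar invariant and satisfies \eqref{eq:G}, so by (K3) it equals the image of $\uH_w$.

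Take $c=k$ and $v=1$. The first vector depends only on $(h,T)$, that is, on $P$; call it $\gamma_P$. The second depends only on $Q$, and it is $\gamma_Q$ because the construction is symmetric under $\flip$. Both are nonzero and their product involves only diagrams, so each involves only halves of diagrams. This proves (b).
\end{proof}

Extend the join $\vee$ of set partitions bilinearly. Then $\Phi_n(f\vee g)$ is the pointwise product of $\Phi_n(f)$ and $\Phi_n(g)$. For a set $X$ of vertices, put
\[
\delta_X=\sum_F(-1)^{|F|}\pi(F),
\]
where $F$ runs over the sets of edges on $X$, and $\pi(F)\in A_k$ is the partition into connected components. By inclusion and exclusion, $\Phi_n(\delta_X)$ is the indicator function of the words whose letters in $X$ are distinct.

\begin{lem}\label{lem:surgery}
Let $d^\circ$ be obtained from $d$ by erasing the arcs open at $c$. Let $\Sigma$ consist of their endpoints and the pivot, if there is one. Suppose the nonsingleton blocks of $\pi$ lie in $\Sigma$, and put $e=d^\circ\vee\pi$. Then $r_{c'}(e)\le r_{c'}(d)$ for every cut $c'$. Moreover $r_c(e)<r_c(d)$, unless $\pi$ matches the left endpoints of the open arcs with their right endpoints in pairs.
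\end{lem}

\begin{proof}
Let $c'<c$, and let $B$ be a block counted by $r_{c'}(e)$. If $B$ avoids $\Sigma$, it is a block of $d$, and we put $B_0=B$. Otherwise $B$ is a union of blocks of $d^\circ$ that meet $\Sigma$. Choose one of them that meets $L_{c'}$, and let $B_0$ be the block of $d$ containing it. Then $B_0$ has a vertex greater than $c$, and $B_0\cap L_c\subseteq B$. Hence $B_0$ meets $L_{c'}$ and $R_{c'}$ and avoids the pivot of $c'$. The map $B\mapsto B_0$ is injective, so $r_{c'}(e)\le r_{c'}(d)$. The case $c'>c$ is symmetric.

The elements of $\Sigma$ lie in distinct blocks of $d^\circ$. A block counted by $r_c(e)$ contains a left and a right endpoint from $\Sigma$, and it does not contain the pivot. This gives the statements about $r_c$.
\end{proof}

If $g$ is a combination of diagrams of one width, a \emph{lift} of $g$ is the sum of $g$ and an integer combination of diagrams of smaller width. Put $U_{c,\mu}=\{e\in A_k\mid e^c\unrhd\mu\}$.

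\begin{lem}\label{lem:lift}
Let $\mu\vdash r$, and let $g=[h,z,h']$ at the cut $c$, with $z\in I_\mu$.
\begin{itemize}
\item[\rm(a)] $g$ has a lift in $J(U_{c,\mu})$ that differs from $g$ by diagrams with $r_c<r$.
\item[\rm(b)] If $|\mu|+\mu_1+\epsilon_c>n\ge1$, then $g$ has a lift in $K_n$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $X$ consist of the left endpoints of the open arcs and the pivot, and put $f=\delta_X\vee g$. By Lemma \ref{lem:surgery}, the terms with $F\ne\emptyset$ have smaller width and smaller $r_c$.

Fix $n$, and fix the letters outside $L_c$. Let $M$ be the permutation module of $S_{n-\epsilon_c}$ on the $r$-tuples of distinct letters different from the pivot letter. The group $S_r$ acts on $M$ by place permutations. Let $\mathbf j$ be the tuple of letters at the right endpoints of the open arcs. As a function of the letters in $L_c$, $\Phi_n(f)$ is either zero or the image of $z\,\mathbf j\in M$ under an equivariant map. This map sends a tuple to the indicator function of the words that respect $h$ and carry that tuple at the left endpoints.

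By (K2), $I_\mu M$ lies in a sum of modules induced from $S^\nu\boxtimes 1$ on $S_r\times S_{n-\epsilon_c-r}$, with $\nu\vdash r$ and $\nu\unrhd\mu$. By Pieri's rule, each constituent $\bar\rho$ has $\rho\subseteq\nu$, and hence $\rho\unrhd\mu$. So $\Phi_n(f)\in\sum_{\rho\unrhd\mu}W_{c,\rho}$ for every $n$, and $f\in J(U_{c,\mu})$.

(b) Put $s=\mu_1$, which is positive since $n\ge1$. Take $u\in S_r$ and choose any $s$ open arcs of $[h,u,h']$. Let $d^-$ be the diagram with these arcs erased. Enlarge the set $X$ above by their $s$ right endpoints. Now $|X|>n$, so $\delta_X\vee d^-\in K_n$. By Lemma \ref{lem:surgery}, a term keeps the full width only if $F$ rematches the $s$ erased arcs. So $(-1)^s\delta_X\vee d^-$ is a lift of $[h,\sigma u,h']$, where $\sigma$ is the sum of all permutations of the chosen left endpoints.

The elements $\sigma u$ span the two-sided ideal $\mathcal N$ generated by $\sum_{w\in S_s}w$. By (K1), $\mathcal N$ is contained in $I_{(s,1^{r-s})}$, which is the span of the $\kappa_u$ with $\sh(u)_1\ge s$. Each such $u$ has a decreasing subsequence of length $s$. Choosing the corresponding arcs gives
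\[
\sigma u=u+(\text{shorter permutations}).
\]
Induction on the length now shows that $\mathcal N=I_{(s,1^{r-s})}$. This ideal contains $I_\mu$, so a sum of the lifts above is a lift of $g$.
\end{proof}

\section{A Basis Proof of $\sum_{\ell\le n}S(2k,\ell)=\sum_\lambda(m^\lambda_{k,n})^2$}

Order the shapes by $\nu>\lambda$ if $|\nu|<|\lambda|$, or if $|\nu|=|\lambda|$ and $\nu\rhd\lambda$.

\begin{thm}\label{thm:main}
For every $k\in\frac12\ZZ_{>0}$ there is a basis $\{C_d=C_{P,Q}\}$ of $\ZZ A_k$ with the following properties.
\begin{itemize}
\item[\rm(a)] $C_d\in d+\sum_{e\prec d}\ZZ e$.
\item[\rm(b)] For every $n\ge1$, the $C_d$ with $\hgt(d)>n$ are a basis of $K_n$.
\item[\rm(c)] For every $n\ge\hgt(d)$, we have $\Phi_n(C_d)\in\CC^\times E_d+\sum_{e\rhd d}\CC E_e$.
\item[\rm(d)] The basis is cellular for $\ZZ[\zeta]A_k(\zeta)$. That is, $\flip(C_{P,Q})=C_{Q,P}$, and for every $a$ in the algebra,
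\[
aC_{P,Q}\equiv\sum_{P'}r_a(P',P)\,C_{P',Q}
\]
modulo the basis elements of greater shape, with coefficients independent of $Q$.
\end{itemize}
\end{thm}

Lemmas \ref{lem:KL} and \ref{lem:lift} provide a different lift of $\kappa_d$ for each cut and each $n$. We must find one lift that meets all of these conditions, and we do so by counting.

By \eqref{eq:kappa}, any choice of one lift of each $\kappa_d$ is a basis of $\ZZ A_k$. An element of bounded width involves only the basis elements within that bound. Say that a lattice $Y\subseteq\ZZ A_k$ is \emph{based on} $U$ if $\rk Y\le|U|$ and $Y$ contains a lift of $\kappa_d$ for each $d\in U$. Such lifts span a direct summand of rank $|U|$, so any choice of them is a basis of $Y$.

\begin{lem}\label{lem:meet}
If $Y$ and $Y'$ are based on $U$ and $U'$, and $\rk(Y+Y')\le|U\cup U'|$, then $Y\cap Y'$ is based on $U\cap U'$.
\end{lem}

\begin{proof}
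Choose lifts $f_d\in Y$ for $d\in U$ and $f'_d\in Y'$ for $d\in U'$. The sum $Y+Y'$ is based on $U\cup U'$. So it has the basis formed by the $f_d$ with $d\in U$ and the $f'_d$ with $d\in U'\setminus U$, and $Y\cap Y'$ has rank $|U\cap U'|$. For $d\in U\cap U'$, the difference $f_d-f'_d$ has smaller width than $d$. Expanding it in this basis gives $f_d-f'_d=g-g'$, with $g\in Y$ and $g'\in Y'$ of smaller width than $d$. Then $f_d-g=f'_d-g'$ is a lift of $\kappa_d$ in $Y\cap Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: properties \textup{(a)--(c)}.}
By Lemmas \ref{lem:KL}(a) and \ref{lem:lift}, together with \eqref{eq:ranks}, $J(U_{c,\mu})$ is based on $U_{c,\mu}$ and $K_n$ is based on $A_k^{>n}$. Put
\[
U_d=\{e\mid e\unrhd d\}=\bigcap_cU_{c,d^c}.
\]
The rank condition of Lemma \ref{lem:meet} holds for any two lattices $J(U)$ and $J(U')$, and for $J(U)$ and $K_n$, by \eqref{eq:ranks}. Applying the lemma repeatedly, we find a lift
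\begin{equation}\label{eq:good}
C_d\in J(U_d)\cap K_{\hgt(d)-1}
\end{equation}
of $\kappa_d$. Call any family of lifts satisfying \eqref{eq:good} \emph{good}.

For every good family, \eqref{eq:ranks} shows that
\begin{equation}\label{eq:subsets}
\begin{gathered}
\{C_d\mid d\in U\}\ \text{is a basis of }J(U)\text{ for each upper set }U,\\
\{C_d\mid \hgt(d)>n\}\ \text{is a basis of }K_n.
\end{gathered}
\end{equation}
This gives (b), and (a) follows from \eqref{eq:kappa}. The $\Phi_n(C_d)$ with $\hgt(d)\le n$ are then a basis of $Z_k(n;\CC)$. They are triangular with respect to the $E_d$, so the diagonal coefficients are nonzero. This gives (c).

\smallskip
\emph{Step 2: a basis of the cell module.}
Fix a good family and a shape $\lambda\vdash r$. Let $U$ be the upper set of diagrams of shape $\ge\lambda$. For $[h,u,h']\in U$, lift $[h,\kappa_u,h']$ by Lemma \ref{lem:lift}(a) at the cut $k$. These lifts lie in $J(U)$, and by induction on $r_k$ they span $\cJ$. Since $\cJ$ is a direct summand of rank $|U|$, we get $\cJ=J(U)$. The same argument applies to $\cJ'$ and the diagrams of shape $>\lambda$. So the $\theta(C_d)$, for $d$ of shape $\lambda$, are a basis of $\Delta\otimes\Delta$. By Lemma \ref{lem:KL}(b), the top-degree part of $\theta(C_{P,Q})$ is $\gamma_P\otimes\gamma_Q$.

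Let $h_0$ be the left half whose only arcs are $r$ open arcs, starting at the last $r$ vertices of $L_k$. Among the halves with $r$ open arcs, it is the only one that minimizes $r_c$ for every $c\le k$. For any half $h$ and any permutation $\sigma$, some diagram maps $h_0\otimes g$ to a power of $\zeta$ times $h\otimes\sigma g$, for all $g\in\Gamma_\lambda$. Since $S^\lambda$ is irreducible, every nonzero vector in $h_0\otimes\Gamma_\lambda$ generates $\CC\Delta$ when $\zeta$ is a nonzero number.

Among the tableaux of shape $\lambda$ with half $h_0$, choose one, $O$, that is maximal for $\unrhd$. No other tableau of shape $\lambda$ dominates $O$, since it would also have half $h_0$. The vector $\gamma_O$ lies in $h_0\otimes\Gamma_\lambda$ and has the least possible degree, so $\theta(C_{O,O})=\gamma_O\otimes\gamma_O$.

Let $Y=J(\{(P',Q')\mid Q'\unrhd O\})$. For $\zeta=n\ge2k$, the space $\CC Y$ is spanned by whole columns of matrix units, so it is a left ideal. Hence $\CC\theta(Y)$ contains $\CC\Delta\otimes\gamma_O$. By \eqref{eq:subsets}, it has the basis $\{\theta(C_{P,O})\}$, so the two spaces are equal. Therefore
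\[
\theta(C_{P,O})=\omega_P\otimes\gamma_O,\qquad \omega_P=\gamma_P+(\text{terms of lower degree}).
\]
The vector $\omega_P$ is integral because $\beta_O$ has coefficient $1$ in $\gamma_O$. So $\{\omega_P\}$ is a basis of $\Delta$.

\smallskip
\emph{Step 3: the multiplication rule.}
Let $Y$ be either $J(\{(P',Q')\mid P'\unrhd P\})$, or $K_n\cap\cJ$ with $1\le n<\hgt(P)$. In both cases $\CC Y$ contains $C_{P,O}$ and is a right ideal for some nonzero value of $\zeta$. Since $\gamma_O$ generates, $\omega_P\otimes\Delta\subseteq\CC\theta(Y)$. Applying $\flip$ gives the corresponding statements for $\Delta\otimes\omega_Q$.

Put $d=(P,Q)$, and expand
\[
\omega_P\otimes\omega_Q=\sum_e\alpha_e\,\theta(C_e),\qquad \alpha_e\in\ZZ,
\]
over the diagrams $e$ of shape $\lambda$. By \eqref{eq:subsets}, each of the spaces $\CC\theta(Y)$ above is spanned by some of the $\theta(C_e)$. Hence $\alpha_e\ne0$ implies $e\unrhd d$ and $\hgt(e)\ge\hgt(d)$. Comparing top-degree parts shows that $\alpha_d=1$ and that the other $e$ have smaller width.

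So replacing each $C_d$ by $\sum_e\alpha_eC_e$ gives another good family, for which
\begin{equation}\label{eq:product}
\theta(C_{P,Q})=\omega_P\otimes\omega_Q .
\end{equation}
Left multiplication acts only on the first factor, so this is the multiplication rule in (d).

\smallskip
\emph{Step 4: the symmetry.}
The conditions \eqref{eq:good} and \eqref{eq:product} are preserved by $\flip$. Assume inductively that $\flip(C_e)=C_{\flip(e)}$ for all $e$ of smaller width than $d$. If $\flip(d)\ne d$, redefine $C_{\flip(d)}$ to be $\flip(C_d)$.

If $\flip(d)=d$, then $g=\flip(C_d)-C_d$ lies in the lattice of elements of $\cJ'\cap J(U_d)\cap K_{\hgt(d)-1}$ of smaller width than $d$. By \eqref{eq:subsets} and induction, this lattice has a basis permuted by $\flip$. Since $\flip(g)=-g$, we can write $g=\flip(g')-g'$ with $g'$ in the same lattice. Replace $C_d$ by $C_d-g'$.
\end{proof}

\begin{cor}\label{cor:basis}
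Let $n\ge1$ and $k\in\frac12\ZZ_{>0}$, and let $\Bbbk$ be a commutative ring. The diagrams of height at most $n$ are a basis of $Z_k(n;\Bbbk)$. Insertion maps this basis bijectively to the pairs of paths with a common endpoint in the Bratteli diagram. The corresponding $\Phi_n(C_d)$ are a cellular basis of $Z_k(n;\Bbbk)$.
\end{cor}

\begin{proof}
By (a), the diagrams of height at most $n$, together with the $C_d$ of greater height, are a basis of $\ZZ A_k$. Now use (b) and $Z_k(n;\Bbbk)=\Bbbk\otimes Z_k(n;\ZZ)$. The cellular relations pass to the quotient because $\hgt(P,Q)=\max(\hgt(P),\hgt(Q))$.
\end{proof}

\begin{xmp}
Let $k=2$ and $n=3$. The only diagram of height $4$ is the identity, $\{1,4\},\{2,3\}$. Its basis element is $\delta_{\{1,2,3,4\}}$, which is a lift of the sum of the two permutation diagrams. The other $14$ diagrams are a basis of $\End_{S_3}(V^{\otimes2})$. By contrast, the diagrams with at most $3$ blocks omit the partition into singletons.
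\end{xmp}

\section{Properties and Extensions of the Basis}

Comparing dimensions for $n=\ell$ and $n=\ell-1$ shows that exactly $S(2k,\ell)$ diagrams have height $\ell$. Thus the height has, for the insertion of \cite{HL}, the property that the number of blocks has for the bijection of \cite{MR}. The insertion can also be recovered from linear algebra alone.

\begin{prop}\label{prop:unique}
Insertion is the only bijection from $A_k$ to closed vacillating tableaux for which a basis with properties \textup{(a)} and \textup{(c)} of Theorem \ref{thm:main} exists.
\end{prop}

\begin{proof}
Take $n\ge2k$ and refine $\prec$ to a total order. Let $\tau$ be such a bijection, and let $t$ be a closed vacillating tableau. The span of the $E_{t'}$ with $t'\unrhd t$ has the basis $\{C_d\mid\tau(d)\unrhd t\}$. So the largest diagrams of its nonzero elements are exactly the $d$ with $\tau(d)\unrhd t$. These sets do not depend on $\tau$, and they determine $\tau$.
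\end{proof}

\begin{rem}
(a) Let $D$ be an upper set of shapes. The proof of Corollary \ref{cor:basis} shows that the diagrams of height at most $n$ and shape outside $D$ are a basis of the quotient of $Z_k(n;\CC)$ by the simple components indexed by $D$.

(b) This fails for arbitrary sets $D$. For $k=4$ and $n\ge6$, the permutations $2143$ and $3412$ both have shape $(2,2)$ and height $6$, and both act as the identity on the irreducible module of that shape.

(c) Our construction involves choices. We do not claim that the $C_d$ are unique or that they have positivity properties.
\end{rem}

\subsection{The Brauer Algebra}

Let $k\in\ZZ_{>0}$, let $B_k\subseteq A_k$ be the set of perfect matchings, and use only the integer cuts to record shapes. Insertion is then Sundaram's bijection from $B_k$ to the closed oscillating tableaux \cite{Sun,HL}. The map $\Phi_n$ sends $\CC B_k(n)$ onto $\End_{O_n(\CC)}(V^{\otimes k})$ \cite{Br}. The irreducible $O_n(\CC)$-modules are indexed by the partitions with $\lambda'_1+\lambda'_2\le n$, where $\lambda'$ is the conjugate of $\lambda$. Tensoring with $V$ adds or removes one box within this set, without multiplicity \cite{We}. This defines matrix units $E_d$ as before. We make three changes of convention:
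\begin{itemize}
\item the height is $\hgt(d)=\max_c\bigl((d^c)'_1+(d^c)'_2\bigr)$;
\item dominance is applied to the conjugate partitions;
\item $e\prec d$ means smaller width, or the same width and \emph{more} nested pairs.
\end{itemize}

\begin{thm}\label{thm:brauer}
With these conventions, Theorem \ref{thm:main} holds for $\ZZ B_k$. In particular, for all $n$ and $k$, the Brauer diagrams of height at most $n$ are a basis of $\End_{O_n(\CC)}(V^{\otimes k})$.
\end{thm}

\begin{proof}
Section 4 uses only \eqref{eq:ranks}, \eqref{eq:kappa}, the cell filtration, Lemmas \ref{lem:KL} and \ref{lem:lift}, and the minimal half $h_0$. Here $h_0$ has the arcs $(1,2),(3,4),\dots$ followed by $r$ open arcs, and \eqref{eq:ranks} holds as before. We supply the other ingredients. The symbol $\unrhd$ keeps its original meaning in this proof.

\emph{The analog of Lemma \ref{lem:KL}.} Make the diagrams orthonormal, and likewise the elements of $S_r$. Let $\{\kappa^*_d\}$ and $\{\kappa^*_u\}$ be the bases dual to $\{\kappa_d\}$ and $\{\kappa_u\}$. Then $\kappa_d^*$ is $d$ plus diagrams with the same endpoints and more nested pairs, and $\flip$ permutes these elements.

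For an upper set $D$ of partitions of $r$, put $I_D=\sum_{\nu\in D}I_\nu$. Its orthogonal complement $I_D^\perp$ is spanned by the $\kappa_u^*$ with $\sh(u)\notin D$. It consists of the elements of $\ZZ S_r$ whose components in $D$ vanish. Let $I^*_\mu$ be this complement for $D=\{\nu\mid\nu'\not\unrhd\mu'\}$. Dualizing (K2) gives the same statement for the $\kappa^*_u$ and the ideals $I_\mu^*$. We use them to define $\cJ$, $\Delta$ and $\theta$.

Fix the endpoints and a cut $c$. By Lemma \ref{lem:KL}(a) and a comparison of ranks, the $\kappa_d$ with $d^c\in D$ span $\bigoplus[h,I_D,h']$. Taking complements, the $\kappa^*_d$ with $d^c\notin D$ span $\bigoplus[h,I_D^\perp,h']$. This is part (a). The layer of shape $\lambda$ in the new filtration is dual to the old one, with $[h,\kappa_u^*,h']$ dual to $[h,\kappa_u,h']$. So the image of $\kappa^*_{P,Q}$ is $\gamma_P^*\otimes\gamma_Q^*$, where $\{\gamma_P^*\}$ is dual to $\{\gamma_P\}$. This is part (b).

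\emph{The analog of Lemma \ref{lem:lift}\textup{(a)}.} For $z\in I^*_\mu$, the element $g=[h,z,h']$ is itself the required lift. Indeed, as a function of the letters in $L_c$, $\Phi_n(g)$ lies in an $O_n(\CC)$-equivariant image of $zV^{\otimes r}$. The $\rho$-isotypic part of $V^{\otimes r}$ is spanned by the place permutations of traceless tensors of symmetry type $\rho$, tensored with copies of the invariant form \cite[Chapter V]{Wey}. So it contains the $S_r$-module $S^\nu$ only if $\rho\subseteq\nu$. Hence each constituent $\rho$ of $zV^{\otimes r}$ has $\rho'\unrhd\mu'$.

\emph{The analog of Lemma \ref{lem:lift}\textup{(b)}.} Suppose $s=\mu'_1+\mu'_2>n$. Choose disjoint sets $F_1,F_2$ of open arcs of $[h,u,h']$ with $|F_1|+|F_2|=s$. Replace these arcs by the $s\times s$ determinant whose rows are the left endpoints of $F_1$ and the right endpoints of $F_2$, whose columns are the remaining endpoints of these arcs, and whose entries are the arcs joining them. The result lies in $K_n$, since a matrix of inner products in $\CC^n$ has rank at most $n$.

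The total length of a matching of these $2s$ vertices is greatest exactly when all its arcs are open at $c$. So, up to sign, the determinant is a lift of $[h,\alpha_1\alpha_2u,h']$, where $\alpha_i$ antisymmetrizes the left endpoints of $F_i$. The elements $\alpha_1\alpha_2u$ span an ideal $\mathcal N$, all of whose components $\nu$ have $\nu'_1+\nu'_2\ge s$. Thus $\mathcal N$ lies in the span of the $\kappa_u^*$ with $\sh(u)'_1+\sh(u)'_2\ge s$. By Greene's theorem \cite{Gr}, each such $u$ has two disjoint increasing subsequences of total length $s$. Choosing them for $F_1$ and $F_2$ shows that $\mathcal N$ contains $u$ plus longer permutations. By downward induction on the length, $\mathcal N$ equals that span, which contains $I_\mu^*$.
\end{proof}

\subsection{The Identity $n^k=\sum_\lambda f^\lambda m_{k,n}^\lambda$}

Let $k\in\ZZ_{>0}$ and $\bi\in\{1,\dots,n\}^k$. Append $n,n-1,\dots,1$ to $\bi$. Then put the $n$ letters in front, in the reverse order of their first appearances. Let $d(\bi)$ be the partition of these $2n+k$ positions into sets of equal letters. The $d(\bi)$ are exactly the diagrams with left endpoints $1,\dots,n+k$ and right endpoints $n+1,\dots,2n+k$ whose arcs open at the cut $n$ are mutually nested.

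The shapes of $d(\bi)$ at the cuts $n,\dots,n+k$ form a path $P$ in the Bratteli diagram from $(n)$ to some $\lambda\vdash n$, now with the first rows included. The later shapes form a standard tableau $T$ of shape $\lambda$. By Theorem \ref{thm:HL}, the map $\bi\mapsto(T,P)$ is a bijection. It is a growth diagram bijection of the kind used in \cite{Kr}, and only the following property of it is claimed as new.

Let $\mathsf e_\bi$ be the basis of simple tensors in $V^{\otimes k}$. Let $F_{T,P}$ be the Gelfand--Tsetlin basis, which is adapted to the actions in Section 2.1 and to the chain $S_1\subset\dots\subset S_n$.

\begin{thm}\label{thm:words}
For all $n$ and $k$, there is a basis $\{D_\bi\}$ of $(\ZZ^n)^{\otimes k}$ such that $D_\bi-\mathsf e_\bi$ involves only words whose diagrams have fewer nested pairs, and
\[
D_\bi\in\CC^\times F_{T,P}+\sum_{(T',P')\rhd(T,P)}\CC F_{T',P'}\qquad\text{whenever }\bi\mapsto(T,P).
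\]
\end{thm}

\begin{proof}
In any diagram with the endpoints above, each block contains exactly one of the last $n$ vertices. Their letters therefore assign a word to the middle $k$ vertices. Let $\psi$ be the resulting linear map to $V^{\otimes k}$. The diagrams with a given word $\bi$ form a coset of the group permuting the first $n$ left endpoints, and $d(\bi)$ is its longest element. By (K1), $D_\bi=\psi(\kappa_{d(\bi)})/n!$ is integral and unitriangular.

Fix a cut $c\ge n$ and halves $h,h'$. The half $h'$ determines the letters at the pivot and at the right endpoints of the open arcs. Changing $u$ in $\psi[h,u,h']$ permutes the latter letters in the positions of $L_c$. For $c\le n+k$ this is the action of $S_n$ or of the stabilizer of the pivot letter. For $c=2n+k-j$ it is the action of $S_j$ on all of $V^{\otimes k}$. So $\psi[h,I_\mu,h']$ has only components of type $\unrhd\mu$ for this action. Lemma \ref{lem:KL}(a) now gives the triangularity. The diagonal coefficients are nonzero because the $D_\bi$ are a basis.
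\end{proof}

\begin{rem}
The delete-insert bijection of \cite[Theorem 3.1]{HL} has no such basis, for any ordering of the words, when $k=2$ and $n\ge4$. If it did, the words whose shape is not $(n)$ or $(n-1,1)$ would be independent modulo those two isotypic components. But it gives the word $2,2$ the shape $(n-2,2)$, while $\mathsf e_2\otimes\mathsf e_2$ generates a copy of $V$.
\end{rem}

\end{document}
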